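\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Reflections and Noether's bound]{Reflections and Noether's bound in modular invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\gotm{{\mathfrak m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\begin{abstract}
Let $G$ be a finite linear group on $V$ over any field $k$, and let $G_j$ be the subgroup generated by the elements whose fixed space has codimension at most $j$. We show that $k[V]^H$, for every subgroup $H$, is generated over $k[V]^G$ in degrees at most $\sum_{j\geq0}(|G/G_j|-1)$. We deduce that Noether's bound $|G|$ holds for every reflection group in every characteristic, and more generally whenever the reflection subgroup has index invertible in $k$.

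Derksen and Kemper conjectured that Noether's bound holds for all Cohen-Macaulay invariant rings. We show that this fails for non-standard gradings. An involution of a polynomial ring with variables of degree at most $4h$ can have a Gorenstein invariant ring that needs a generator of degree $2h^2+5h$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a field, $V$ a vector space of dimension $n\geq1$ over $k$, and $G<\GL(V)$ a finite group. We write $\beta(k[V]^G)$ for the largest degree in a minimal set of homogeneous generators of the invariant ring. A finite dimensional $kG$-module $M$ determines the {\em module of covariants}
$$k[V]^G(M):=(k[V]\otimes_kM)^G.$$
If $M$ is the permutation module on $G/H$, this module is isomorphic to $k[V]^H$. We call $G/H$ {\em non-modular} if $|G/H|$ is invertible in $k$.

When $G$ is non-modular, {\em Noether's bound}
$$\beta(k[V]^G)\leq|G|$$
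holds, by Fleischmann~\cite{Fleischmann} and Fogarty~\cite{Fogarty}. In the modular case Richman~\cite{Richman} showed that there is no bound in terms of $|G|$ alone. Symonds~\cite{Symonds} proved the bound $n(|G|-1)$, for $n,|G|\geq2$. Derksen and Kemper~\cite[Conjecture 3.8.6]{DK} conjectured that Noether's bound survives whenever $k[V]^G$ is Cohen-Macaulay.

The subgroup $W$ generated by the reflections controls a good part of the modular theory. By Serre's theorem, $k[V]^G$ can be a polynomial ring only if $G=W$. Broer and Chuai~\cite{BC} showed that $k[V]^H$ can be free over $k[V]^G$ only if $G=HW$. Chen~\cite{Chen} recently proved that a reflection group has polynomial invariants if some subgroup of non-modular index has. But the hypothesis $G=W$ by itself does not even make $k[V]^G$ Cohen-Macaulay.

In this article we show that this hypothesis does give Noether's bound. This is a special case of a bound for all finite linear groups. For $j\geq0$ let $G_j$ be the normal subgroup generated by the $\sigma\in G$ with $\codim V^\sigma\leq j$. So $G_0=1$, $G_1=W$ and $G_n=G$. Put
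$$w(G):=\sum_{j\geq0}\bigl(|G/G_j|-1\bigr).$$
We prove in Theorem~\ref{bound} that
$$\beta(k[V]^G)\leq\max\{|G|,w(G)\}.$$
Moreover every $k[V]^H$, and every Cohen-Macaulay module of covariants, is generated over $k[V]^G$ in degrees at most $w(G)$. If $G=G_r$, then $w(G)\leq r(|G|-1)$. So in Symonds's bound the dimension can be replaced by the largest codimension of a fixed space in any generating set of $G$. The bound is attained for every $r\geq 3$, see Example~\ref{vector}.

In particular, Noether's bound holds whenever $G/W$ is non-modular, by Corollary~\ref{quotient}. For a non-trivial reflection group it is attained {\em if and only if} all reflections have the same root line, by Corollary~\ref{reflection}.

Next we turn to the Cohen-Macaulay conjecture, in the setting of~\cite{BC}, where $G$ acts on a graded algebra $A$ that need not be generated in degree one. Here Noether's bound reads
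$$\beta(A^G)\leq|G|\,\beta(A),$$
and it holds for all non-modular groups. We show in Theorem~\ref{counter} that it can fail when $A$ is a polynomial ring, $|G|=2$, and $A^G$ is factorial and Gorenstein. In our examples $\beta(A^G)$ grows quadratically with $\beta(A)$, so no function of $|G|$ can replace the factor $|G|$.

These actions are not linear, and we do not settle the conjecture of Derksen and Kemper for linear actions. Our results verify it when $G/W$ is non-modular, and show that a general proof must use that the variables have degree one.

The proof of Theorem~\ref{bound} rests on Symonds's regularity theorem. We apply it to all invariants of low degree at once, instead of to a system of parameters, and estimate the dimensions of their zero sets by an inequality for subspaces.

\section{Preliminaries and regularity}
\subsection{Notation}
Graded algebras $B=\bigoplus_{i\geq0}B_i$ are commutative and finitely generated, with $B_0=k$. Graded modules are finitely generated. Local cohomology is taken at $\gotm=B_+$. We write $\beta(B)$ for the largest degree of a minimal algebra generator. Extending $k$ changes neither the degrees of minimal generators nor the Cohen-Macaulay property, so for linear actions we assume that $k$ is algebraically closed.

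For a subgroup $K<G$, let $[K,V]$ be the span of the vectors $\sigma v-v$, with $\sigma\in K$ and $v\in V$. It is the sum of the spaces $(\sigma-1)V$, for $\sigma$ in any generating set of $K$. A linear form is $K$-invariant {\em if and only if} it vanishes on $[K,V]$. Note that $\dim(\sigma-1)V=\codim V^\sigma$. If this number is one, $\sigma$ is a {\em reflection} and $(\sigma-1)V$ is its {\em root line}.

\subsection{Modules of regularity at most zero}
A graded module $N$ has {\em regularity at most zero} if $H^i_\gotm(N)_d=0$ for all $i$ and all $d>-i$.

\begin{proposition}\label{regularity}
The module $k[V]^G(M)$ has regularity at most zero in each of the following cases.

(i) $M$ is a direct summand of a permutation module.

(ii) $k[V]^G(M)$ is Cohen-Macaulay.
\end{proposition}

\begin{proof}
(i) Symonds's theorem~\cite{Symonds} says that the invariant ring of a finite linear group has regularity at most zero. Our module is a direct summand of a sum of modules $k[V]^H$, and their local cohomology is the same over $k[V]^G$ as over $k[V]^H$.

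(ii) Only $H^n_\gotm$ can be non-zero. The cokernel of the transfer $k[V]\otimes_kM\to k[V]^G(M)$ is annihilated by the non-zero ideal of transfers in $k[V]^G$, so it has dimension less than $n$. Hence the transfer is surjective on $H^n_\gotm$. And $H^n_\gotm(k[V])$ vanishes in degrees above $-n$.
\end{proof}

Suppose $N$ has regularity at most zero and $B$ has a system of parameters of degrees $d_1,\ldots,d_n$. Then $N$ is generated in degrees at most $\sum_i(d_i-1)$, as in~\cite{Symonds}. The next lemma is a version of this estimate that does not require a system of parameters of low degree. For related arguments with Koszul homology, see Chardin and Symonds~\cite{CS}.

\begin{lemma}\label{koszul}
Let $B$ be a graded algebra and $N$ a graded $B$-module of regularity at most zero. Let $I_e$ be the ideal generated by $B_1,\ldots,B_e$, and put $u_e:=\dim B/I_e$. If $u_L=0$, then $N/I_LN$ vanishes in degrees above $\sum_{e\geq1}u_e$.
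\end{lemma}

\begin{proof}
Put $C_0:=N$, and let $C_e$ be the tensor product of $C_{e-1}$ with the Koszul complex on a basis of $B_e$. We index cohomologically, so $C_e$ lies in cohomological degrees at most zero. Its cohomology modules are finitely generated and annihilated by $I_e$. So its local hypercohomology satisfies
$$\HH^j_\gotm(C_e)=0\quad\text{for }j>u_e.$$
The cohomology of $C_L$ has finite length, and so $\HH^0_\gotm(C_L)=N/I_LN$.

The complex $C_e$ has a finite filtration whose quotients are sums of copies of $C_{e-1}$, moved $t\geq 0$ places to the left and with internal degrees raised by $te$. Therefore
$$\HH^j_\gotm(C_e)_d\neq0\ \Longrightarrow\ \HH^{j+t}_\gotm(C_{e-1})_{d-te}\neq0\ \text{ for some }t\geq0.$$

Suppose $(N/I_LN)_d\neq0$. Applying this implication for $e=L,\ldots,1$ gives integers
$$0=j_L\leq j_{L-1}\leq\cdots\leq j_0,$$
with $j_e\leq u_e$ for $e\geq1$, such that $H^{j_0}_\gotm(N)$ is non-zero in degree
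$$d-\sum_{e=1}^Le(j_{e-1}-j_e)=d-\sum_{e=0}^{L-1}j_e.$$
This degree is at most $-j_0$. So $d\leq\sum_{e=1}^{L-1}j_e\leq\sum_{e\geq1}u_e$.
\end{proof}

\section{Generalizations of the bounds of Noether and Symonds}
\subsection{The general bound}

\begin{theorem}\label{bound}
Let $G<\GL(V)$ be a finite group and $M$ a finite dimensional $kG$-module.

(i) We have $\beta(k[V]^G)\leq\max\{|G|,w(G)\}$.

(ii) Suppose $M$ is a direct summand of a permutation module, or $k[V]^G(M)$ is Cohen-Macaulay. Let $r$ be minimal such that $G_r=G$. Then $k[V]^G(M)$ is generated over $k[V]^G$ in degrees at most
$$w(G)+r-\dim[G,V]\leq w(G).$$
In particular, this holds for $k[V]^H$, for every subgroup $H<G$.
\end{theorem}

\begin{proof}
The proof is given in subsection~\ref{proofbound}.
\end{proof}

A non-modular quotient can be added at no cost.

\begin{corollary}\label{quotient}
Suppose $G/G_r$ is non-modular, where $r\geq1$. Then
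$$\beta(k[V]^G)\leq\max\{|G|,r(|G|-1)\},$$
and every $k[V]^H$ is generated over $k[V]^G$ in degrees at most $r(|G|-1)$.

In particular, if $G/W$ is non-modular, then Noether's bound holds and the Hilbert ideal $k[V]^G_+k[V]$ contains all forms of degree $|G|$.
\end{corollary}

\begin{proof}
Put $E:=G_r$, $m:=|G/E|$ and $B:=k[V]^E$. Since $w(E)\leq r(|E|-1)$, the theorem gives
$$\beta(B)\leq\max\{|E|,r(|E|-1)\}\leq r|E|.$$
We apply the theorem of Fleischmann and Fogarty to the action of $G/E$ on $B$. It gives $\beta(k[V]^G)\leq m\beta(B)$ and $B_+^m\subseteq k[V]^G_+B$, see~\cite[\S3.8]{DK}. The first of these proves the first assertion. The second shows that $B$ is generated over $k[V]^G$ in degrees at most $(m-1)r|E|$.

By the theorem, $k[V]^{H\cap E}$ is generated over $B$ in degrees at most $r(|E|-1)$. So it is generated over $k[V]^G$ in degrees at most $r(|G|-1)$. It has $k[V]^H$ as a direct summand, because the index of $H\cap E$ in $H$ divides $m$.
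\end{proof}

\subsection{Reflection groups}

\begin{corollary}\label{reflection}
Let $G\neq1$ be generated by reflections.

(i) The algebra $k[V]/k[V]^G_+k[V]$ vanishes in degrees above $|G|-\dim[G,V]$.

(ii) We have $\beta(k[V]^G)\leq|G|$, with equality {\em if and only if} $\dim[G,V]=1$.
\end{corollary}

\begin{proof}
Part (i) and the inequality in (ii) are Theorem~\ref{bound} with $r=1$ and $w(G)=|G|-1$. The case of equality is treated at the end of subsection~\ref{proofbound}.
\end{proof}

\begin{example}
Broer and Chuai~\cite{BC} consider a group of order $8$ generated by three transvections of $\F_2^4$, with $\dim[G,V]=2$. Its invariant ring is not polynomial. From the generators they list, the Hilbert ideal is $(x_1,x_2,x_3^4,x_4^4)$. So the quotient has top degree $6$, and Corollary~\ref{reflection}(i) is sharp.
\end{example}

\begin{example}\label{vector}
Let $\F_q\subseteq k$, and let $a\in G=\F_q$ act on $k[x_1,y_1,\ldots,x_r,y_r]$ by fixing the $x_i$ and sending $y_i$ to $y_i+ax_i$. Then $w(G)=r(q-1)$.

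Let $f$ be invariant and put $f_0:=f(0,y)$. The part of $f(x,y+ax)$ of degree $j$ in $x$ is a polynomial in $a$ of degree at most $j$, and it is constant on $\F_q$. Its coefficient of $a^j$ is $\sum_{|\alpha|=j}x^\alpha\partial^{(\alpha)}f_0$, where $\partial^{(\alpha)}$ is the Hasse derivative. So $\partial^{(\alpha)}f_0=0$ for $0<|\alpha|<q$, and $f_0\in k[y_1^q,\ldots,y_r^q]$.

Hence $(y_1\cdots y_r)^{q-1}$ is not in the Hilbert ideal, and Theorem~\ref{bound}(ii) is sharp for all $r$ and $q$. If $q$ is prime and $r\geq3$, then $\beta(k[V]^G)=r(q-1)$, see~\cite{Richman1990,CH}. So Theorem~\ref{bound}(i) is sharp as well.
\end{example}

\section{Gorenstein invariant rings with generators of large degree}

\begin{theorem}\label{counter}
Let $k$ have characteristic two and let $h\geq3$. There is a graded polynomial ring $A$ in $2h+4$ variables, of degrees at most $4h$, and a group $G$ of graded automorphisms of order two, with the following properties.

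(i) The invariant ring $A^G$ is Cohen-Macaulay, factorial and Gorenstein.

(ii) It has a minimal generator of degree $2h^2+5h$.
\end{theorem}

Put $D:=2h$ and $P:=k[s,t]$, with $\deg s=\deg t=1$. Let
$$a_i:=s^{D-i}t^i,\qquad0\leq i\leq D.$$
The ring will be $A:=P[y_0,\ldots,y_D,z]$, with $\deg y_i=D$ and $\deg z=2D$. The generator $\sigma$ of $G$ will fix $P$ and act by
\begin{equation}\label{action}
\sigma(y_i)=y_i+a_i,\qquad\sigma(z)=z+c.
\end{equation}
Here $c$ is an invariant of degree $2D$, linear in the $y_i$. We first construct it.

\subsection{The choice of $c$}
Let $K$ be the Koszul complex of $a_0,\ldots,a_D$ over $P$, with exterior generators $e_i$ of degree $D$ and $\partial e_i=a_i$. It is a commutative algebra, since the characteristic is two. We give $s^at^be_J$ the {\em weight} $a+b-|J|$. Then $\partial$ lowers the exterior degree by one and raises the weight by $D+1$.

The elements
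$$\xi_j:=te_{j-1}+se_j,\qquad1\leq j\leq D,$$
are cycles of weight zero and degree $D+1$. Let $\Lambda$ be the exterior algebra over $k$ on the $\xi_j$, and put
$$\omega:=\xi_1\xi_2+\xi_3\xi_4+\cdots+\xi_{D-1}\xi_D\in\Lambda^2.$$
We write $\Ann\omega$ for the annihilator of $\omega$ in $\Lambda$.

\begin{lemma}\label{choice}
(i) The algebra of cycles of $K$ is $Z=P\otimes_k\Lambda$. Every cycle of weight at least $D$ is a boundary.

(ii) There is a $c\in P_{D-1}\otimes\Lambda^1$ such that
$$\{\alpha\in Z;\ c\alpha\in\partial K\}=(s,t)Z\oplus\Ann\omega.$$

(iii) The ideals $\Ann\omega$ and $\omega\Lambda$ agree in exterior degrees less than $h$. The element $\xi_1\xi_3\cdots\xi_{D-1}\in\Lambda^h$ lies in the first but not in the second.
\end{lemma}

\begin{proof}
(i) The $\xi_j$ freely generate the module $Z_1$ of relations among the $a_i$. Away from the origin the map $K_1\to P$ is a split surjection, and so there $\wedge^iZ_1\to Z_i$ is an isomorphism. Both modules are reflexive, so it is an isomorphism everywhere. The cycles of weight at least $D$ are then $(s,t)^DZ$, and the ideal $(s,t)^D=(a_0,\ldots,a_D)$ annihilates Koszul homology.

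(ii) Write $H^{i,j}$ for the homology in exterior degree $i$ and weight $j$. Boundaries of exterior degree $i$ have weight at least $D-i$. So $H^{i,0}=\Lambda^i$ for $i<D$.

We use the duality of Koszul homology, which goes back to Avramov and Golod~\cite{AG} and is seen here as follows. Since $a_0,a_D$ is a regular sequence, the projection of $K$ onto the Koszul complex $\overline K$ of $a_1,\ldots,a_{D-1}$ over $P/(s^D,t^D)$ is an isomorphism on homology algebras. Taking the coefficient of $(st)^{D-1}e_1\cdots e_{D-1}$ in a product is a perfect pairing on $\overline K$. This coefficient vanishes on boundaries, so $\partial$ is self-adjoint by the Leibniz rule. Hence multiplication gives perfect pairings
$$H^{i,j}\times H^{D-1-i,D-1-j}\to H^{D-1,D-1}=k.$$
Also there is no homology in exterior degrees at least $D$.

In particular $H^{1,D-1}$ is dual to $\Lambda^{D-2}$. Choose a cycle $c\in P_{D-1}\otimes\Lambda^1$ representing the linear form
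$$\Lambda^{D-2}\to\Lambda^D=k:\quad\gamma\mapsto\omega\gamma.$$
By (i), $c\,(s,t)Z$ consists of boundaries. Let $\alpha\in\Lambda^i$ with $i\leq D-2$. By duality, $c\alpha$ is a boundary {\em if and only if} $\omega\alpha\gamma=0$ for all $\gamma\in\Lambda^{D-2-i}$, that is, $\omega\alpha=0$. If $i\geq D-1$, then $c\alpha$ is always a boundary and $\omega\alpha$ is always zero.

(iii) In characteristic two $\omega^2=0$. With multiplication by $\omega$ as differential, $\Lambda$ is the tensor product of the $h$ complexes $\wedge(\xi_{2i-1},\xi_{2i})$, with differentials $\xi_{2i-1}\xi_{2i}$. The homology of the $i$-th factor has basis $\xi_{2i-1},\xi_{2i}$. Now apply the K\"unneth formula.
\end{proof}

\subsection{From the Koszul complex to the involution}
Put $A':=P[y_0,\ldots,y_D]$, with $\sigma$ acting as in (\ref{action}), and let $\Delta:=1+\sigma$. The norms $\nu_i:=y_i^2+a_iy_i$ are invariant, and $A'$ is free over $P[\nu]=P[\nu_0,\ldots,\nu_D]$ on the square-free monomials $y_J$.

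Write $K[\nu]:=K\otimes_kk[\nu]$, with the $\nu_i$ of weight zero, and similarly $Z[\nu]$. Define a $P[\nu]$-linear map $\phi:K[\nu]\to A'$ by $\phi(1):=1$ and
$$\phi(e_ie_J):=y_i\,\sigma(\phi(e_J)),\quad\text{if $i$ is smaller than all elements of $J$}.$$

\begin{lemma}\label{transport}
(i) The map $\phi$ is a degree preserving bijection, and $\Delta\phi=\phi\partial$. In particular $(A')^G=\phi(Z[\nu])$.

(ii) Let $\alpha,\alpha'\in Z[\nu]$ have weights $j,j'$. Then
$$\phi(\alpha)\phi(\alpha')=\phi(\alpha\alpha'+\gamma),$$
where $\gamma$ is a sum of cycles of weight greater than $j+j'$.
\end{lemma}

\begin{proof}
(i) The element $\phi(e_J)$ is a product, over $i\in J$, of factors $y_i$ or $y_i+a_i$. So $\phi$ is homogeneous and unitriangular. By induction on $|J|$ we have $\Delta\phi(e_J)=\phi(\partial e_J)$, and this element is invariant. For $i$ smaller than all elements of $J$ we get
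$$\Delta\phi(e_ie_J)=a_i\phi(e_J)+y_i\Delta\phi(e_J)=\phi(a_ie_J+e_i\partial e_J)=\phi\partial(e_ie_J).$$

(ii) Let $F^j\subseteq A'$ be the $k[\nu]$-span of the $s^at^by_J$ with $a+b-|J|\geq j$. We have $\phi(e_J)-y_J\in F^{1-|J|}$. By unitriangularity, $\phi$ maps the elements of weight at least $j$ onto $F^j$.

Since $y_i^2=\nu_i+a_iy_i$, we have $y_Jy_{J'}\in F^{2-|J|-|J'|}$ whenever $J$ and $J'$ meet. So the filtration is multiplicative and
$$\phi(\alpha)\phi(\alpha')-\phi(\alpha\alpha')\in F^{j+j'+1}.$$
This difference is invariant, so it is the image of a cycle.
\end{proof}

We identify the cycle $c$ of Lemma~\ref{choice} with the invariant $\phi(c)$, which has degree $2D$. Then (\ref{action}) defines a graded involution of $A$. Since $c$ has weight $D-1$, the two lemmas give
\begin{equation}\label{multiply}
c\,\phi(\alpha)\equiv\phi(c\alpha)\pmod{\Delta A'},\qquad\alpha\in Z[\nu].
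\end{equation}

\subsection{Proof of Theorem~\ref{counter}}
\begin{proof}
Put $\zeta:=z^2+cz$. It is invariant, and $A=A'[\zeta]\oplus A'[\zeta]z$. For $u,v\in A'[\zeta]$ we have
\begin{equation}\label{delta}
\Delta(u+vz)=\Delta u+c\,\sigma(v)+(\Delta v)z.
\end{equation}
We proceed in three steps.

(1) We prove (i). Put $Q:=A^G/\Delta A$ and $Q':=(A')^G/\Delta A'$. By (\ref{delta}) there is an exact sequence
$$0\to(Q'/cQ')[\zeta]\to Q\to(0:_{Q'}c)[\zeta]\to0.$$
By Lemma~\ref{transport} we have $Q'\simeq H(K)\otimes_kk[\nu]$, where $H(K)$ is finite dimensional. By (\ref{multiply}), multiplication by $c$ acts on the first factor only. So both ends of the sequence are finite free modules over $k[\nu,\zeta]$, and hence so is $Q$. With $n:=\dim A=D+4$, it follows that $H^i_\gotm(Q)=0$ for $i<n-2$.

Suppose $A^G$ has depth $d<n$. The exact sequence $0\to A^G\to A\to\Delta A\to0$ gives
$$H^{d-1}_\gotm(\Delta A)\simeq H^d_\gotm(A^G)\neq0.$$
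The exact sequence $0\to\Delta A\to A^G\to Q\to0$ shows that $H^{d-2}_\gotm(Q)$ maps onto this module. This is a contradiction, so $A^G$ is Cohen-Macaulay.

Since $A$ is factorial with unit group $k^\times$, and there is no non-trivial homomorphism $G\to k^\times$, the ring $A^G$ is factorial. A factorial Cohen-Macaulay graded algebra is Gorenstein, because its canonical module is reflexive of rank one.

(2) We describe $A^G$ as a module over $B:=(A')^G[\zeta]$. By (\ref{delta}), the map $u+vz\mapsto v$ on $A^G$ is $B$-linear with kernel $B$. Its image is the ideal of all $v\in B$ with $cv\in\Delta(A'[\zeta])$. By (\ref{multiply}) and Lemma~\ref{choice}(ii), this ideal is generated by $s$, $t$ and $\phi(\Ann\omega)$.

So $A^G$ is generated over $B$ by $1$ and by homogeneous invariants
$$f_s,\quad f_t,\quad f_\alpha,$$
whose coefficients $v$ are $s$, $t$ and $\phi(\alpha)$. Here $\alpha$ runs over a homogeneous basis of $\Ann\omega$. We take this basis to contain $\alpha_0:=\xi_1\xi_3\cdots\xi_{D-1}$. The degrees are
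$$\deg f_s=\deg f_t=2D+1,\qquad\deg f_\alpha=2D+i(D+1)\ \text{ for }\alpha\in\Lambda^i.$$

(3) We prove that $f_{\alpha_0}\notin(A^G_+)^2$. This gives (ii), since $f_{\alpha_0}$ has degree
$$d_0:=2D+h(D+1)=2h^2+5h.$$
By step (2), $(A^G_+)^2$ is contained in the span of $B_+A^G$ and the products of two of the $f$'s. Modulo $D+1$, the degrees of $f_s$ and $f_t$ are $-1$, while $d_0$ and the degrees of the $f_\alpha$ are $-2$. So a product of degree $d_0$ would have both factors in $\{f_s,f_t\}$. But such a product has degree $2D+2(D+1)<d_0$. It therefore suffices to show that $f_{\alpha_0}\notin B_+A^G$.

By Lemma~\ref{transport}(ii), $\phi$ induces an isomorphism of algebras
$$\Lambda\simeq B/(s,t,\nu_0,\ldots,\nu_D,\zeta)B.$$
Let $\rho(u+vz)\in\Lambda$ be the class of $v$. Then $\rho:A^G\to\Lambda$ is $B$-linear with image $\Ann\omega$, and $\rho(f_{\alpha_0})=\alpha_0$. So $\rho(B_+A^G)=\Lambda_+\Ann\omega$. By Lemma~\ref{choice}(iii), the part of this ideal in exterior degree $h$ lies in $\omega\Lambda$, and $\alpha_0$ does not.
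\end{proof}

\begin{remark}
For $h=3$ there are ten variables, Noether's bound would be $24$, and a generator of degree $33$ is needed. For every $h$ the fixed scheme of $\sigma$ is defined by $(s,t)^D$, so it has codimension two. Hence the estimate $r(|G|-1)$ of Corollary~\ref{quotient} does not extend to non-standard gradings either, even after multiplication by $\beta(A)$.
\end{remark}

\section{An inequality for subspaces}
We return to a finite group $G<\GL(V)$. For $e\geq1$ put
$$U_e:=\bigcap_{|G/K|\leq e}[K,V],$$
where $K$ runs over subgroups of $G$. So $U_1=[G,V]$, and $U_e=0$ for $e\geq|G|$. The next lemma uses Noether's classical construction of invariants from orbits.

\begin{lemma}\label{zeros}
The common zeros of the invariants of degrees $1,\ldots,e$ lie in $U_e$.
\end{lemma}

\begin{proof}
Let $|G/K|\leq e$ and $v\notin[K,V]$. Choose a $K$-invariant linear form $x$ with $x(v)\neq0$. The non-leading coefficients of
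$$\prod_{\sigma K\in G/K}(T-\sigma x)$$
are homogeneous invariants of degrees between $1$ and $e$. At $v$ this polynomial has the non-zero root $x(v)$, so one of them does not vanish at $v$.
\end{proof}

It remains to bound the sum of the dimensions of the $U_e$. The inequality below is close in spirit to the entropy inequalities of Han~\cite{Han} and of Yeung and Zhang~\cite{YZ}, but we prove it directly.

\begin{proposition}\label{subspaces}
Let $1=H_0\subsetneq H_1\subsetneq\cdots\subsetneq H_t=G$ be subgroups, with $t\geq1$ and $H_i$ generated by $H_{i-1}$ and $\sigma_i$. Put $n_i:=|G/H_i|$ and $c_i:=\codim V^{\sigma_i}$. Then
$$\sum_{e\geq1}\dim U_e\leq\sum_{i=1}^tc_i(n_{i-1}-n_i)+c_t-\dim[G,V].$$
\end{proposition}

\begin{proof}
Put $U_0:=[G,V]$. Define $\lambda_i:=n_{i-1}-n_i$ for $i<t$, and $\lambda_t:=n_{t-1}$. Since $n_t=1$, we must show that
$$\sum_{e\geq0}\dim U_e\leq\sum_{j=1}^t\lambda_jc_j.$$

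Put $L_i:=(\sigma_i-1)V$ and $V_i:=L_1+\cdots+L_i=[H_i,V]$. For a subspace $U\subseteq V_t$, let $\delta_i(U)$ be the dimension of the image of $U\cap V_i$ in $V_i/V_{i-1}$. Then $\dim U=\sum_i\delta_i(U)$. The number $\delta_i(U)$ is monotone in $U$, and by the modular law it does not change when $V_{i-1}$ is added to $U$. Since $c_j=\sum_{i\leq j}\delta_i(L_j)$, it suffices to prove for each $i$ that
\begin{equation}\label{layer}
\sum_{e\geq0}\delta_i(U_e)\leq\sum_{j\geq i}\lambda_j\,\delta_i(L_j).
\end{equation}

Put $a:=\dim V_i/V_{i-1}=\delta_i(L_i)$. We always have $\delta_i(U_e)\leq a$. If $e\geq n_{i-1}$, then $U_e\subseteq V_{i-1}$ and so $\delta_i(U_e)=0$. This proves (\ref{layer}) for $i=t$.

Let $i<t$, and choose $l>i$ such that $b:=\delta_i(L_l)$ is minimal. The subgroup $K$ generated by $H_{i-1}$ and $\sigma_l$ strictly contains $H_{i-1}$, and so does $H_i$. Therefore
$$|G/K|\leq\frac{n_{i-1}}{2}\leq n_{i-1}-n_i=\lambda_i.$$
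For $e\geq\lambda_i$ we get $U_e\subseteq[K,V]=V_{i-1}+L_l$, and so $\delta_i(U_e)\leq b$. Summing over $0\leq e<n_{i-1}$ gives
$$\sum_{e\geq0}\delta_i(U_e)\leq\lambda_ia+n_ib.$$
Now $n_i=\sum_{j>i}\lambda_j$, and $b\leq\delta_i(L_j)$ for all $j>i$. Hence (\ref{layer}).
\end{proof}

\subsection{Proof of Theorem~\ref{bound}}\label{proofbound}
\begin{proof}
We can assume that $G\neq1$. Starting from $H_0=1$, choose $\sigma_i\notin H_{i-1}$ with $c_i=\codim V^{\sigma_i}$ minimal, until $H_t=G$. With $c_0:=0$ we have $c_0\leq c_1\leq\cdots\leq c_t=r$, and $G_j=H_{i-1}$ whenever $c_{i-1}\leq j<c_i$. Summation by parts gives
$$\sum_{i=1}^tc_i(n_{i-1}-n_i)=\sum_{i=1}^t(c_i-c_{i-1})(n_{i-1}-1)=w(G).$$

We apply Lemma~\ref{koszul} with $B=k[V]^G$ and $L=|G|$. The quotient map $V\to V/G$ is finite and surjective, so $u_e\leq\dim U_e$ by Lemma~\ref{zeros}. Hence $u_L=0$, and Proposition~\ref{subspaces} gives
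$$\sum_{e\geq1}u_e\leq w(G)+r-\dim[G,V]\leq w(G).$$
The last inequality holds because $(\sigma_t-1)V\subseteq[G,V]$.

By Proposition~\ref{regularity} we can take $N=k[V]^G(M)$, and (ii) follows. Taking $N=B$ shows that every homogeneous invariant of degree above $w(G)$ lies in $I_{|G|}$. If its degree also exceeds $|G|$, it lies in $B_+^2$. Hence (i).
\end{proof}

\begin{proof}[End of the proof of Corollary~\ref{reflection}]
Suppose $\dim[G,V]\geq2$. Then two reflections have different root lines, and each generates a subgroup of index at most $|G|/2$. So $U_L=0$ for $L=\lfloor|G|/2\rfloor$. The argument above, with this $L$, gives
$$\beta(k[V]^G)\leq\max\{L,|G|-2\}<|G|.$$

Suppose $\dim[G,V]=1$. Choose coordinates such that $x_1,\ldots,x_{n-1}$ vanish on $[G,V]$, so that they are invariant, and put $f:=\prod_{\sigma\in G}\sigma x_n$. Up to a scalar, $f$ is monic of degree $|G|$ in $x_n$. So $k[V]$ is free of rank $|G|$ over the normal subring $k[x_1,\ldots,x_{n-1},f]$ of $k[V]^G$. By Galois theory this subring equals $k[V]^G$, and $\beta(k[V]^G)=|G|$.
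\end{proof}

\end{document}
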